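\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ap}{\mathcal{A}_{\mathrm{prin}}}
\newcommand{\tAp}{\tilde{\mathcal{A}}_{\mathrm{prin}}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\midd}{mid}

\begin{document}

\title[The once punctured torus without folding]{Fock--Goncharov Duality for the Once Punctured Torus without Folding}
\author{Claude}
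\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that the full Fock--Goncharov conjecture is true for the cluster varieties $\Ap$ and $\cX$ of the once punctured torus. Invariance under one Dehn twist determines the theta functions that are needed, and an induction on the order of one pole shows that they generate all regular functions. No folding, maximal green sequence or computer calculation is used. We also recover Zhou's two cluster structures and the corrected duality statement for $\cA$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The duality conjecture for the once punctured torus}

Let $\cA$, $\cX$ and $\Ap$ be the cluster varieties of the once punctured torus \cite{FG,GHKK}. Their quiver is the Markov quiver, an oriented triangle with every arrow doubled. For such a variety $V$, write $\up(V)=\Gamma(V,\mathcal{O}_V)$. Gross, Hacking, Keel and Kontsevich \cite{GHKK} attach a theta function to each integral tropical point of the dual variety $V^\vee$. These formal series are a basis of a vector space $\can(V)$. Those that are Laurent polynomials are indexed by a subset $\Theta(V)\subset V^\vee(\Z^T)$ and span an algebra $\midd(V)$.

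The following theorem was predicted in \cite[Remark~0.13]{GHKK} and proved by Zhou \cite[Theorem~1.1]{Zh}. Our purpose is to give a simpler proof.

\begin{Theorem}[cf.\ Section~\ref{sec:main}]\label{thm:main}
For $V=\Ap$ and for $V=\cX$ the full Fock--Goncharov conjecture is true:
\[
\Theta(V)=V^\vee(\Z^T),\qquad \up(V)=\midd(V)=\can(V).
\]
\end{Theorem}

The scattering diagram contains the cluster complex $\Delta^+$ and a second complex $\Delta^-$ of negative chambers. Gluing one torus for each chamber of $\Delta^+\cup\Delta^-$ gives spaces $\tAp\supset\Ap$ and $\tilde\cA\supset\cA$. The other results of \cite{Zh} on the punctured torus, Theorems 1.2--1.4 there, follow quickly from our proof.

\begin{Corollary}[cf.\ Section~\ref{sec:two}]\label{cor:two}
The tori of $\Delta^+$ and the tori of $\Delta^-$ are non-equivalent cluster structures on the log Calabi--Yau variety $\tAp$. That is, each family covers it up to codimension two, and no torus belongs to both.
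\end{Corollary}

\begin{Corollary}[cf.\ Section~\ref{sec:A}]\label{cor:A}
We have $\Theta(\cA)=\cA^\vee(\Z^T)$ and
\[
\midd(\cA)=\can(\cA)=\up(\tilde\cA)\subsetneq\up(\cA).
\]
\end{Corollary}

\subsection{Technical framework: a Dehn twist and a pencil of conics}

Let $x_i$ be the initial cluster variables and $y_i$ the principal coefficients, with indices modulo $3$. Put
\begin{gather*}
w_i=y_i\frac{x_{i+1}^2}{x_{i+2}^2},\qquad t=y_1y_2y_3=w_1w_2w_3,\\
L_i=\frac{x_{i+1}}{x_{i+2}}(1+w_{i+2}+w_{i+1}w_{i+2}),\qquad
z_i=\frac{y_iL_i^2+(1-t)^2}{x_i}.
\end{gather*}
As in \cite{Zh}, Theorem~\ref{thm:main} is deduced from two statements.
\begin{enumerate}
\item[(a)] The $L_i$ and $z_i$ are theta functions (Proposition~\ref{prop:theta}).
\item[(b)] The $x_i$, $L_i$, $z_i$ and $y_i^{\pm1}$ generate $\up(\Ap)$ (Proposition~\ref{prop:gen}).
\end{enumerate}
The proofs of both are what is new here.

The difficulty in (a) is that infinitely many walls separate the negative chamber from the positive one. Zhou develops a quotient construction for scattering diagrams and theta functions, and so passes to the four-punctured sphere. There the Donaldson--Thomas transformation of \cite{GS} is computed by twelve mutations in rank six. We stay in rank three. The two theta functions to be computed are fixed by a Dehn twist, which forces them to be series in $L_3$, up to a power of $x_3$. Such a series is determined by its restriction to $x_3=0$. To find the restriction, it is enough to know that the non-initial walls are outgoing.

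For (b), Zhou cites Matherne and Muller \cite[Proposition~7.1.1]{MM}, who found these generators and verified the statement by computer. We prove it by induction on the order of the pole along $x_3=0$, using B\'ezout's theorem on one conic of the pencil $L_3=\mathrm{const}$.

The only results on theta functions that we assume are the general facts from \cite{GHKK} listed in Section~\ref{sec:scat}, all of which are also used in \cite{Zh}. The theorems of \cite{Zh} about folding and gluing for general seeds are neither used nor reproved.

\subsection{Background and earlier work}

Fock and Goncharov \cite{FG} constructed a basis of $\up(\cX)$ from laminations. Theta functions of the punctured torus were compared with curves on the surface by Bousseau \cite{Bo} and by Mandel and Qin \cite{MQ}. In that language the $L_i$ are loops, and the $z_i$ are notched arcs up to a factor. The treatment of notched arcs on this surface in \cite{MQ} again relies on folding.

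Several of our ingredients have precedents. Dehn twists are used in \cite{MQ} to study theta functions of loops, and mutation symmetries are used by Reading and Stella \cite{RS} to study structure constants. The function $L_3$ is the familiar invariant of the Kronecker recurrence; see \cite{Ze}. The first half of Lemma~\ref{lem:kron} is the rank two argument of \cite{BFZ}.

The factorization in Lemma~\ref{lem:line} is of the kind used to construct scattering diagrams in \cite{KS,GHKK}. Mou \cite{Mo} studies crossings at such rays in order to compare the cluster and stability scattering diagrams of the Markov quiver. These two diagrams differ by one central wall \cite{Mo,CMQ}. Dehn twist invariance cannot detect that wall, and Lemma~\ref{lem:line} is the step of our proof that excludes it.

\section{Scattering diagrams and Laurent rings}

\subsection{The scattering diagram of the Markov quiver}\label{sec:scat}

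Let $N=\Z^3$ have basis $e_1,e_2,e_3$ and skew form $\{e_i,e_{i+1}\}=2$. Let $M$ be the dual lattice, with dual basis $f_1,f_2,f_3$. (In \cite{Zh} the factor $2$ is placed in the multipliers $d_i$, which gives the same wall-crossings.) Then
\[
p^*(n):=\{n,\cdot\}=2(n_3-n_2,\ n_1-n_3,\ n_2-n_1),\qquad w^n=x^{p^*(n)}y^n .
\]
The walls for $\Ap$ are pulled back from $M_\R$, so we draw walls and broken lines in $M_\R$. Let $\cC^\pm$ be the positive and negative orthants.

\smallskip
\noindent\emph{Walls} \cite[Theorem~1.12]{GHKK}. A wall is a closed codimension one cone $\fd\subset n^\perp$, with $n\in\Z_{\ge0}^3$ primitive, together with a function $F_\fd\in1+w^n\C[[w^n]]$. Crossing it from the positive side of $n$ to the negative side acts by $x^m\mapsto x^mF_\fd^{\langle n,m\rangle}$ and fixes the $y_i$. The wall is \emph{outgoing} if $p^*(n)\notin\fd$. Up to equivalence there is a unique consistent diagram $\fD$ made of the initial walls $(e_i^\perp,1+w_i)$ and outgoing walls. To any finite order in the $w_i$ it has finitely many walls.

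The total function at a general point of $e_i^\perp$ is $1+w_i$. Indeed, consistency with the other two $y_j$ set to zero makes it constant along $e_i^\perp$, and no outgoing wall in that plane contains $p^*(e_i)$.

\smallskip
\noindent\emph{Theta functions} \cite[Theorem~3.5, Proposition~3.8]{GHKK}. For $m\in M$ and general $Q\in M_\R$, the series $\vartheta_{m,Q}\in x^m\C[[w_1,w_2,w_3]]$ is the sum of the final monomials of the broken lines that start with $x^m$ and end at $Q$. A broken line bends only on walls, and a segment carrying $cx^{m'}y^n$ has velocity $-m'$. The path-ordered product from $Q$ to $Q'$ sends $\vartheta_{m,Q}$ to $\vartheta_{m,Q'}$. We write $\vartheta_m$ for the expansion in $\cC^+$. It equals $x^m$ if $m\in\cC^+$. The theta function of a point $(m,n)\in M\oplus N=\Ap^\vee(\Z^T)$ is $y^n\vartheta_m$.

\smallskip
\noindent\emph{Mutation} \cite[Proposition~3.6]{GHKK}. Let $\mathbf s'=(e_1+2e_2,-e_2,e_3)$ be the seed mutated at $2$, and let $T(Q)=Q+\max(Q_2,0)\,p^*(e_2)$. Let $T_+$ be the substitution $x_2\mapsto x_2w_2$ and let $T_-$ be the identity. For $m_2\le0$,
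\begin{equation}\label{eq:mut}
\vartheta^{\mathbf s'}_{m,T(Q)}=T_\pm(\vartheta_{m,Q})\qquad\text{if }\pm Q_2>0 .
\end{equation}

\smallskip
\noindent\emph{The middle algebra} \cite[Theorems~0.3 and~7.5]{GHKK}. The set $\Theta(\Ap)$ of those $(m,n)$ for which $\vartheta_m$ is a Laurent polynomial is closed under addition. The corresponding theta functions are a basis of a subalgebra $\midd(\Ap)$ of $U:=\up(\Ap)$.

\smallskip
By uniqueness, $\fD$ and its broken lines are preserved by cyclic permutation of the indices. They are also preserved by the involution
\[
\iota\colon\ (m_1,m_2,m_3)\mapsto(-m_2,-m_1,-m_3),\qquad y_1\leftrightarrow y_2,
\]
which exchanges $w_1$ with $w_2$, fixes $w_3$, and exchanges $\cC^+$ with $\cC^-$. Hence $\vartheta_{m,Q}=x^m$ when $m$ and $Q$ both lie in $\cC^-$.

\subsection{The Kronecker subquiver}

Let $R=\C[y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}]$, and put $P_i=x_{i+2}^2+y_ix_{i+1}^2$ and $x_i'=P_i/x_i$. Let $\Lambda_0=R[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$, and let $\Lambda_i$ be the same Laurent ring with $x_i'$ in place of $x_i$. All four rings contain $U$. They are graded by $\deg x_i=1$ and $\deg y_i=0$. Comparing powers of $x_i$ shows that, for $h\in\Lambda_0$,
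\begin{equation}\label{eq:div}
h\in\Lambda_i\iff\text{for each $a>0$, the coefficient of $x_i^{-a}$ in $h$ is divisible by $P_i^a$.}
\end{equation}
If $h$ contains no negative power of $x_3$, we write $h|_0$ for its value at $x_3=0$. Put
\[
u=\frac{x_1}{x_2},\qquad L=L_3=\frac{x_1^2+y_1y_2x_2^2+y_2x_3^2}{x_1x_2},\qquad B=R[x_1,x_2,x_3,L].
\]
Thus $\deg L=0$ and $L|_0=u+y_1y_2u^{-1}$.

\begin{Lemma}\label{lem:kron}
We have $\Lambda_0\cap\Lambda_1\cap\Lambda_2=B[x_3^{-1}]$. An element of this ring that contains no negative power of $x_3$ lies in $B$. The same holds with $R=\C$ and all $y_i=1$.
\end{Lemma}

\begin{proof}
The identities $x_2L=x_1+y_2x_1'$ and $x_1L=x_2'+y_1y_2x_2$ show that $x_1',x_2'\in B$ and that $B[x_3^{-1}]$ lies in the intersection.

Conversely, let $h$ be in the intersection, with a pole of order $a>0$ along $x_1=0$. By \eqref{eq:div} its lowest term in $x_1$ is $(x_1')^ac$ with $c\in R[x_2^{\pm1},x_3^{\pm1}]$. Since $x_2'$ restricts to $y_2x_3^2/x_2$ at $x_1=0$, some $\tilde c\in R[x_2,x_2',x_3^{\pm1}]$ restricts to $c$. Subtracting $(x_1')^a\tilde c$ lowers the order of the pole. So we may assume that $h$ is polynomial in $x_1$. As $x_1\nmid P_2$, criterion \eqref{eq:div} for $i=2$ then gives $h\in R[x_1,x_2,x_2',x_3^{\pm1}]\subset B[x_3^{-1}]$.

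For the second claim it suffices to show that $g\in B$ and $g|_0=0$ imply $g\in x_3B$. Write $g\equiv G(x_1,x_2,L)$ modulo $x_3B$, with $G\in R[x_1,x_2,Z]$. Then $G$ vanishes at $Z=L|_0$. By Gauss's lemma it is a multiple of $x_1x_2Z-x_1^2-y_1y_2x_2^2$, whose value at $Z=L$ is $y_2x_3^2$.
\end{proof}

\section{Applying a Dehn twist to theta functions}

Let $\ell=f_1-f_2$, so that $x^\ell=u$. We compute $\vartheta_\ell$ and $\vartheta_{-f_3}$. During the computation we set $y_1=y_2=1$ and $y_3=t$. This loses no information, because
\[
w_1=x_2^2/x_3^2,\qquad w_2=x_3^2/x_1^2,\qquad w_3=tu^2
\]
remain algebraically independent.

\subsection{Invariance under the twist}

\begin{Lemma}\label{lem:twist}
Both $\vartheta_\ell$ and $x_3\vartheta_{-f_3}$ lie in $\C[L][[t]]$.
\end{Lemma}

\begin{proof}
The isometry of $N$ sending $(-e_2,\,e_1+2e_2,\,e_3)$ to $(e_1,e_2,e_3)$ identifies the diagram of $\mathbf s'$ with $\fD$. It acts on monomials by the substitution $\tau_-$ below. Its composite with $T_+$ is $\tau_+$. Both substitutions fix $x_3$ and $t$:
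\[
\tau_-\colon(x_1,x_2)\mapsto(x_2,\ x_2^2/x_1),\qquad
\tau_+\colon(x_1,x_2)\mapsto(x_2,\ x_3^2/x_1).
\]
The corresponding linear maps of $M_\R$ are
\[
\tau_-Q=(-Q_2,\ Q_1+2Q_2,\ Q_3),\qquad \tau_+Q=(-Q_2,\ Q_1,\ Q_3+2Q_2).
\]
Since $\tau_-$ fixes $\ell$ and $-f_3$, for these two values of $m$ equation \eqref{eq:mut} becomes
\begin{equation}\label{eq:tau}
\vartheta_{m,\tau_\pm Q}=\tau_\pm(\vartheta_{m,Q})\qquad\text{if }\pm Q_2>0.
\end{equation}
Let $g$ be $\vartheta_\ell$ or $x_3\vartheta_{-f_3}$. It lies in $u^\varepsilon\C[[w_1,w_2,w_3]]$, with $\varepsilon=1$ or $0$ respectively. Let $h$ be the coefficient of some power of $t$ in $g$.

\emph{Step 1: $h$ is a Laurent polynomial.} If $Q\in\cC^+$, then $Q$ and $\tau_+Q$ both have positive second coordinate. Applying \eqref{eq:tau} twice shows that $\tau_+^2(g)$ also lies in $u^\varepsilon\C[[w_1,w_2,w_3]]$. Now $\tau_+^2$ sends $x_i$ to $x_3^2/x_i$ for $i=1,2$, so
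\[
\tau_+^2(u^\varepsilon w^n)=u^\varepsilon\,w_1^{2n_3+\varepsilon-n_1}\,w_2^{2n_3+\varepsilon-n_2}\,w_3^{n_3}.
\]
Hence every term of $g$ has $n_1,n_2\le2n_3+\varepsilon$, and $h$ has finitely many terms.

\emph{Step 2: $h$ is fixed by the Dehn twist} $\Phi\colon(x_1,x_2,x_3)\mapsto(x_2,x_1',x_3)$. The only plane $n^\perp$ with $n\in\Z_{\geq0}^3\setminus\{0\}$ that meets the interior of the facet $Q_2=0$ of $\cC^+$ is $e_2^\perp$. Crossing this facet therefore acts by $\fp_2\colon x_2\mapsto x_2(1+w_2)$. If $Q$ lies just beyond the facet, then $\tau_-Q\in\cC^+$, so $\vartheta_{m,Q}=\tau_-^{-1}(\vartheta_m)$ by \eqref{eq:tau}. Letting $Q$ approach the facet gives $\fp_2(g)=\tau_-^{-1}(g)$ to every order. Thus $\fp_2(h)=\tau_-^{-1}(h)$ as rational functions, and $\tau_-\circ\fp_2=\Phi$.

\emph{Step 3: $h\in\C[L]$.} We have $\Phi(\Lambda_0)=\Lambda_1$ and $\Phi^{-1}(\Lambda_0)=\Lambda_2$. So $h\in B[x_3^{-1}]$ by Lemma~\ref{lem:kron}, applied with $R=\C$. Suppose that $h$ has a pole of order $k>0$ along $x_3=0$. As $\deg h=0$, we have $(x_3^kh)|_0=x_2^k\psi(u)$ with $\psi\ne0$. At $x_3=0$ the twist $\Phi$ reduces to $\tau_-$, which fixes $u$ and sends $x_2$ to $x_2u^{-1}$. It therefore multiplies $x_2^k\psi(u)$ by $u^{-k}$, contradicting Step~2. By Lemma~\ref{lem:kron}, $h$ lies in the degree zero part of $B$, which is $\C[L]$.
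\end{proof}

\subsection{Restriction to $x_3=0$}

By Lemma~\ref{lem:twist}, neither $\vartheta_\ell$ nor $x_3\vartheta_{-f_3}$ contains a negative power of $x_3$. Write $O(u^{-1})$ for a series in $u$ and $t$ in which only negative powers of $u$ occur.

\begin{Lemma}\label{lem:line}
We have $\vartheta_\ell|_0=u+O(u^{-1})$ and $(x_3\vartheta_{-f_3})|_0=(1+tu^2)\big(1+O(u^{-1})\big)$.
\end{Lemma}

\begin{proof}
Work to a fixed finite order, so that there are finitely many walls. Travel from $\cC^-$ to $\cC^+$ along the line $s\mapsto\ell'+s(1,1,1)$, where $\ell'$ is a general point very close to $\ell$. The line crosses $n^\perp$ from the negative side, at a time close to $(n_2-n_1)/(n_1+n_2+n_3)$. So the path-ordered product is $\fp_+\circ\fp_0\circ\fp_-$, where $\fp_-$, $\fp_0$ and $\fp_+$ collect the walls with $n_2<n_1$, $n_2=n_1$ and $n_2>n_1$ respectively.

The exponent of $x_3$ in $w^n$ is $2(n_2-n_1)$. Hence $\fp_0$ preserves $x_3$-exponents. Applied to a monomial, $\fp_+^{\pm1}$ adds only terms of larger $x_3$-exponent, and $\fp_-$ adds only terms of smaller $x_3$-exponent.

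Choose a general point $Q$ of the line, after the planes with $n_2\le n_1$ and before those with $n_2>n_1$. Then
\[
\fp_+^{-1}(\vartheta_\ell)=\vartheta_{\ell,Q},\qquad
\fp_+^{-1}(\vartheta_{-f_3})=\fp_0\fp_-(x_3^{-1}).
\]
Compare the terms of $x_3$-exponent $0$ in the first equation, and those of $x_3$-exponent $-1$ in the second. We find that $\vartheta_\ell|_0$ is the part of $\vartheta_{\ell,Q}$ that does not involve $x_3$, and that $(x_3\vartheta_{-f_3})|_0=x_3\,\fp_0(x_3^{-1})$.

By the choice of $Q$, the numbers $\langle n,Q\rangle$ and $\langle n,\ell\rangle=n_1-n_2$ never have opposite signs when $n$ is the normal of a wall. So the ray $Q+\R_{\ge0}\ell$ meets no wall. A broken line ending at $Q$ with a monomial $ct^ru^a$, $a\ge0$, has its last segment in this ray, and therefore never bends. This proves the first formula.

Each wall $\fd$ contributing to $\fp_0$ contains $\ell$, because $\ell'$ is close to $\ell$. Its normal satisfies
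\[
p^*(n)=2(n_3-n_1)\ell,\qquad w^n=t^{n_3}u^{2(n_3-n_1)}.
\]
All these crossings fix $u$, so $x_3\,\fp_0(x_3^{-1})=\prod_\fd F_\fd^{\,n_3}$. The initial wall $e_3^\perp$ contributes $1+tu^2$. Every other wall in the product is outgoing and contains $\R_{\ge0}\ell$. It thus has $n_3<n_1$, and contributes $1+O(u^{-1})$.
\end{proof}

\begin{Proposition}\label{prop:theta}
With principal coefficients, $\vartheta_{f_{i+1}-f_{i+2}}=L_i$ and $\vartheta_{-f_i}=z_i$.
\end{Proposition}

\begin{proof}
By cyclic symmetry we take $i=3$, and as above we set $y_1=y_2=1$. By Lemma~\ref{lem:twist} the differences
\[
D_1=\vartheta_\ell-L,\qquad D_2=x_3\vartheta_{-f_3}-tL^2-(1-t)^2
\]
lie in $\C[L][[t]]$. We have $L|_0=u+u^{-1}$ and
\[
t(u+u^{-1})^2+(1-t)^2=(1+tu^2)(1+tu^{-2}).
\]
So Lemma~\ref{lem:line} gives $D_1|_0=O(u^{-1})$ and $D_2|_0=(1+tu^2)\,O(u^{-1})$. If either difference were nonzero, its lowest coefficient in $t$ would give a nonzero polynomial in $u+u^{-1}$ containing only negative powers of $u$. No such polynomial exists.
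\end{proof}

\section{Generating the ring of regular functions}

We return to principal coefficients. Let $A$ be the $R$-algebra generated by the nine elements $x_i$, $L_i$, $z_i$. Proposition~\ref{prop:theta} gives
\begin{equation}\label{eq:chain}
A\subset\midd(\Ap)\subset U\subset\Lambda_0\cap\Lambda_1\cap\Lambda_2\cap\Lambda_3 .
\end{equation}

\begin{Proposition}\label{prop:gen}
All the inclusions in \eqref{eq:chain} are equalities.
\end{Proposition}

\begin{proof}
Let $K$ be an algebraic closure of the fraction field of $R$. Choose $\xi\in K$ with $1+y_3\xi^2=0$, and put $p=(\xi,1,0)\in K^3$ and $\lambda=L(p)=(1-t)\xi$. Then $x_3z_3=\phi(L)$, where
\[
\phi(Z)=y_3Z^2+(1-t)^2=y_3(Z-\lambda)(Z+\lambda).
\]
Up to the unit $y_3$, the polynomials $1+y_3u^2$ and $\phi(Z)$ are the minimal polynomials of $\xi$ and $\lambda$. The level set $L=\lambda$ defines a plane conic through $[p]$,
\[
\Gamma\colon\quad x_1^2-\lambda x_1x_2+y_1y_2x_2^2+y_2x_3^2=0 .
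\]
It is smooth, because $y_3(\lambda^2-4y_1y_2)=-(1+t)^2\ne0$.

Let $\nu$ be the valuation given by the order of vanishing at the point $p$. Then $\nu(x_1)=\nu(x_2)=0$ and $\nu(x_3)=\nu(P_3)=\nu(\phi(L))=1$. Hence $\nu(x_3')=\nu(z_3)=0$, and in particular $\nu\ge0$ on $\Lambda_3$. By Lemma~\ref{lem:kron} it is enough to prove the following for all $k\geq 0$:
\begin{center}
if $h$ is homogeneous, $\nu(h)\ge0$ and $x_3^kh\in B$, then $h\in A$.
\end{center}
We use induction on $k$. The case $k=0$ holds because $B\subset A$. Let $k>0$ and $h\neq0$, and put $g=x_3^kh$ and $j=\deg g$. Then $j\ge0$ and $\nu(g)\ge k$.

\emph{Case 1: $k\le2j$. We cancel the leading term.} The Laurent polynomial $g(u,1,0)$ vanishes to order at least $k$ at $u=\xi$. Therefore
\begin{equation}\label{eq:lead}
g|_0=x_2^j(1+y_3u^2)^k\,\psi,\qquad\psi\in R[u^{\pm1}].
\end{equation}
For $r=0,1,2$, take the pair $(x_1,x_2)$, $(L_1,L_2)$ or $(z_1,z_2)$ respectively. Multiply it by $x_3^r$ and set $x_3=0$. Up to units of $R$, the result is
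\[
x_2(1+y_3u^2)^r\cdot\big(u^{1-r},\ u^{-r}\big).
\]
Any two consecutive powers of $u$ generate $R[u^{\pm1}]$ as a module over $R[L|_0]$. So combinations of the pair with coefficients in $R[L]$ yield every element of $x_2(1+y_3u^2)^rR[u^{\pm1}]$.

Write $k=r_1+\dots+r_j$ with each $r_i\in\{0,1,2\}$, and multiply $j$ such combinations. This gives a homogeneous $a\in A$ with $(x_3^ka)|_0=g|_0$. By Lemma~\ref{lem:kron} we have $x_3^{k-1}(h-a)\in B$. Also $\nu(h-a)\ge0$, so $h-a\in A$ by induction.

\emph{Case 2: $k>2j$. We divide by $z_3$.} Write $g=G(L;x)$, where $G(Z;x)$ is a form of degree $j$ in $x_1,x_2,x_3$ with coefficients in $R[Z]$. Using $y_2x_3^2=x_1x_2L-x_1^2-y_1y_2x_2^2$, we may assume that $G$ has degree at most one in $x_3$.

On $\Gamma$ the form $G(\lambda;x)$ agrees with $g$, so it vanishes at $[p]$ to order at least $k>2j$. By B\'ezout's theorem it is a multiple of the equation of $\Gamma$. Its degree in $x_3$ then forces $G(\lambda;x)=0$. Hence $\phi$ divides every coefficient of $G$, and $g\in\phi(L)B$. The element $h'=h/z_3$ satisfies $x_3^{k-1}h'=g/\phi(L)\in B$ and $\nu(h')=\nu(h)\ge0$. So $h'\in A$ by induction, and $h\in A$.
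\end{proof}

\section{The duality conjecture for $\Ap$, $\cX$ and $\cA$}

\subsection{The conjecture for $\Ap$ and $\cX$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Theta(\Ap)$ contains $(f_i,0)$ and $(0,\pm e_i)$, and by Proposition~\ref{prop:theta} it contains $(-f_i,0)$. It is closed under addition, so it is all of $M\oplus N$. Thus $\can(\Ap)=\midd(\Ap)$, and this algebra is $U$ by Proposition~\ref{prop:gen}.

The variety $\cX$ is the quotient of $\Ap$ by the torus action in which $x^my^n$ has weight $m-p^*(n)$. So $\up(\cX)$ is the weight zero part of $U$. Each $w_i$ has weight zero, so $y^n\vartheta_m$ has weight $m-p^*(n)$. Hence the Laurent polynomials $y^n\vartheta_{p^*(n)}$, for $n\in N=\cX^\vee(\Z^T)$, are a basis of $\up(\cX)$. By definition these are the theta functions of $\cX$ \cite[Section~7]{GHKK}.
\end{proof}

\subsection{Two cluster structures}\label{sec:two}

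Let $\sigma$ be $\iota$ followed by the path-ordered product from $\cC^-$ to $\cC^+$. It sends the theta function of $q\in M\oplus N$ to that of $\iota(q)$. By Theorem~\ref{thm:main} it is an involution of the algebra $U$, and it reverses degrees. Since $\Delta^-=\iota(\Delta^+)$, it carries the coordinate rings of the tori of $\Delta^+$ to those of the tori of $\Delta^-$.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The ring $U$ is finitely generated and is an intersection of Laurent rings, so $Y=\operatorname{Spec}U$ is a normal variety. The tori of $\Delta^+$ are the cluster tori \cite[Theorem~4.4]{GHKK}. Each is the open subset of $Y$ on which its three cluster variables are invertible. Thus $\tAp$ is the open subset $\Ap\cup\sigma(\Ap)$ of $Y$.

Both $\Ap$ and $\sigma(\Ap)$ have the same regular functions as the normal affine variety $Y$, so their complements have codimension at least two. In particular the volume form of $\Ap$ extends to $\tAp$, which is log Calabi--Yau in the same sense as $\Ap$.

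An element of $U$ that is invertible on a cluster torus is a unit of $R$ times a Laurent monomial in that cluster. Its exponents are nonnegative, by \eqref{eq:div} for that seed. All cluster variables have degree $1$, so the element has degree at least $0$. But on each torus of $\Delta^-$ the image under $\sigma$ of some cluster variable is invertible, and it has degree $-1$. So no torus belongs to both families.
\end{proof}

\subsection{The conjecture for $\cA$}\label{sec:A}

The theta functions of $\cA$ are the specializations $\bar\vartheta_m$ of the $\vartheta_m$ at $y_1=y_2=y_3=1$. By Theorem~\ref{thm:main} we therefore have $\Theta(\cA)=M$. Put $\eta=(x_1^2+x_2^2+x_3^2)/(x_1x_2x_3)$. Then $L_i$ specializes to $x_i\eta$ and $z_i$ to $x_i\eta^2$, so the $\bar\vartheta_m$ span
\[
\bar A=\C[x_i,\ x_i\eta,\ x_i\eta^2: i=1,2,3]\subset\up(\cA).
\]

\begin{proof}[Proof of Corollary~\ref{cor:A}]
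We first show that the $\bar\vartheta_m$ are linearly independent, so that $\can(\cA)=\midd(\cA)=\bar A$. The exponents of $\bar\vartheta_m$ lie in $m+p^*(N)$. So it suffices to consider a relation $\sum c_m\bar\vartheta_m=0$ in which each $m$ has the form $m_0+p^*(n_m)$.

The element $H=\sum c_my^{n_m}\vartheta_m$ lies in $x^{m_0}\C[w_1^{\pm1},w_2^{\pm1},w_3^{\pm1}]$ and specializes to zero. Since $\ker p^*=\Z(1,1,1)$, it is divisible by $1-t$ in $\Lambda_0$. As $1-t$ is coprime to each $P_i$, criterion \eqref{eq:div} and Proposition~\ref{prop:gen} give $H\in(1-t)U$. The $\vartheta_m$ are an $R$-basis of $U$, so all $c_m$ vanish.

Next, $\sigma$ specializes to the involution $\bar\sigma\colon(x_1,x_2,x_3)\mapsto\eta^2(x_2,x_1,x_3)$, and
\[
\up(\tilde\cA)=\up(\cA)\cap\bar\sigma(\up(\cA)).
\]
This involution reverses degrees, sends $\eta$ to $\eta^{-1}$ and preserves $\bar A$. Hence $\bar A\subset\up(\tilde\cA)$.

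Conversely, let $h\in\up(\tilde\cA)$ be homogeneous. After applying $\bar\sigma$ if necessary, we may assume $\deg h\ge0$. Run the induction of Proposition~\ref{prop:gen} inside $\up(\cA)$, with $R=\C$. Since $j=k+\deg h\ge k$, only Case~1 occurs, and there \eqref{eq:lead} follows directly from \eqref{eq:div} for $i=3$. So $h\in\bar A$.

Finally, $\eta$ is invariant under mutation, so it lies in $\up(\cA)$. It does not lie in $\bar A$, because $\bar\sigma(\eta)=\eta^{-1}$ is not a Laurent polynomial.
\end{proof}

\end{document}
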